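# Entropic force on heavy quarkonium with hyperscaling violation: exact dependence on the scaling exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the entropic force on a heavy quark-antiquark pair in holographic plasmas with dynamical exponent $z$ and hyperscaling violation exponent $\theta$. We prove that the force grows with separation and temperature faster than explicit optimal powers, all the way to the screening length. We then determine its dependence on the exponents, for which numerical studies have reported opposite trends. At a fixed fraction of the screening length, a measure of the force that is independent of units strictly decreases with $z$ for all admissible exponents. It strictly increases with $\theta$ for $z\le 18-2\theta$, and this second property fails at large $z$. The dimensionful force behaves differently. Its response to each exponent changes sign exactly once, so that both exponents enhance it at low temperature and both reduce it at high temperature.

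## I. Introduction

The melting of heavy quarkonium is a standard probe of the quark gluon plasma [1]. Lattice QCD assigns to a static $q\bar q$ pair a large entropy $S$, which grows with the separation $L$ [2]. Kharzeev [3] proposed that dissociation is driven by the resulting repulsion

$$
\mathcal F=T\frac{\partial S}{\partial L},\qquad S=-\frac{\partial F}{\partial T}\Big|_L , \tag{1}
$$

where $F$ is the free energy of the pair and $T$ is the temperature.

In AdS/CFT, $F$ is obtained from a string joining the two quarks [4]. Hashimoto and Kharzeev [5] used this to estimate $\mathcal F$ in $\mathcal N=4$ super Yang-Mills (SYM) theory. Later work treated moving pairs [6] and models of QCD [7, 8]. The thermodynamics of the pair in asymptotically AdS backgrounds was examined in [9], and a divergence of $\mathcal F$ at the screening length was observed numerically in [10].

The two works closest to ours concern hyperscaling violation. Li and Zhang [11] concluded from plots at a few parameter values that $z$ weakens the force and $\theta$ strengthens it. Kioumarsipour and Sadeghi [12], working at finite chemical potential, found both trends reversed. These calculations differentiate $F$ at a fixed turning point of the string, whereas (1) requires fixed $L$. They also compare different theories in particular units, and the two papers normalize the metric differently.

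In this paper we treat the problem analytically at zero chemical potential. Let $K=\partial F/\partial L$ be the binding force, $L_{\max}$ the screening length and $\xi=L/L_{\max}$. We use the ratio

$$
D=\frac{z\,\mathcal F}{L\,|\partial^2F/\partial L^2|}, \tag{2}
$$

which is unchanged by any choice of units for $L$, $T$ and $F$. We prove three results, each for all $0<\xi<1$.

1. The force is positive and grows faster than $L^{2-\theta/2}$, and $D<\xi^{\,z+3-3\theta/2}$.
2. At fixed $\xi$, $D$ decreases with $z$ for all admissible exponents. It increases with $\theta$ when $z\le18-2\theta$, and some upper bound on $z$ is necessary. For $\theta\le1$, the ratio $\mathcal F/K$ also decreases with $z$.
3. For the force itself at given $L$ and $T$, the trends of [11] hold if and only if $T_z(\xi)<T<T_\theta(\xi)$, where $T_z$ and $T_\theta$ are two crossover temperatures.

Section II describes the background. Section III derives the force and proves these results, and Section IV discusses them.

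## II. Hyperscaling violation background

We take the five-dimensional black brane, with $\theta$ defined as in [11, 13]:

$$
ds^2=u^\theta\left[-\frac{f\,dt^2}{u^{2z}}+\frac{du^2}{u^2f}+\frac{d\vec x^{\,2}}{u^2}\right],\qquad f=1-\Big(\frac u{u_h}\Big)^\gamma,\qquad \gamma=z+3-\frac{3\theta}2 . \tag{3}
$$

The boundary is at $u=0$ and the temperature is $T=\gamma/(4\pi u_h^z)$. The exponent called $\theta$ in [12, 14] is $3\theta/2$ here. We call the exponents admissible if

$$
z\ge1,\qquad \theta<2,\qquad \theta\le2(z-1). \tag{4}
$$

The last inequality is the null energy condition [14]. This region contains SYM, where $z=1$ and $\theta=0$, and every point plotted in [11].

It is convenient to define

$$
a=z+1-\theta,\qquad \nu=3-\frac\theta2>2,\qquad \mu=z-1-\frac\theta2\ge0 . \tag{5}
$$

They satisfy

$$
a=\nu+\mu-1,\qquad \gamma=2\nu+\mu-2=2a-\mu . \tag{6}
$$

The three terms of (3) may be multiplied by positive constants that depend smoothly on $z$ and $\theta$ but not on $T$. We call this a change of normalization. It multiplies $L$, $T$ and $F$ by constants, and leaves $\xi$, $D$ and $\mathcal F/K$ unchanged. The finite temperature metric of [11] is of this form after the substitution $r\propto u^{2-z}$.

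## III. Entropic force

### A. Separation and force

For a static string $u(x)$, the Nambu-Goto action gives

$$
F=T_F\int dx\,u^{-a}\sqrt{f+(du/dx)^2},\qquad T_F=\frac1{2\pi\alpha'} . \tag{7}
$$

The divergent quark masses do not depend on $L$, so their subtraction does not affect $\mathcal F$. The quantity $u^{-a}f/\sqrt{f+(du/dx)^2}$ is conserved along the string. Varying the endpoint shows that it equals $K/T_F$.

We set $u_h=1$ unless it is displayed, and introduce a radial variable $s\in\mathbb R$ by $e^{-as}=u^{-a}\sqrt f$. If $\tau$ is the value of $s$ at the turning point, then $K=T_Fe^{-a\tau}$. The separation is

$$
L=2\int \frac{du}{\sqrt f\,\sqrt{e^{2a(\tau-s)}-1}}=\int_0^\infty k(r)\,h(\tau-r)\,dr\equiv (k*h)(\tau), \tag{8}
$$

with

$$
k(r)=\frac2{\sqrt{e^{2ar}-1}},\qquad h(s)=\frac1{\sqrt f}\frac{du}{ds}.
$$

The Laplace transform of the kernel is $\hat k(\beta)=a^{-1}\mathrm B\big(\frac{a+\beta}{2a},\frac12\big)$, where $\mathrm B$ is the Euler beta function. Note also that $d\ln k/dr<-a$.

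A dot will denote a derivative with respect to $s$ or $\tau$. Define

$$
w=\frac{\gamma u^\gamma}{2a-\mu u^\gamma}\in(0,1),\qquad q=\nu w+\mu w^2\in(0,a+1).
$$

Direct differentiation gives $\dot u=u(1-w)$, so that $h=u(1-w)/\sqrt f$, and

$$
\dot w=w(1-w)(\gamma+\mu w),\qquad \frac{\dot h}h=1-q . \tag{9}
$$

Thus $q$ increases with $s$ and can serve as a coordinate. For functions of $s$, a prime will denote $d/dq$. With $Y=\nu+2\mu w$ we have $w'=1/Y$ and $\dot q=P\equiv AB$, where

$$
A=wY=2q-\nu w,\qquad B=(1-w)(\gamma+\mu w)=\gamma-q-(\nu-2)w . \tag{10}
$$

Let $\langle\cdot\rangle$ be the average over $s<\tau$ with probability density $k(\tau-s)h(s)/L$. For now define $D=\langle q\rangle$. Then (8) and (9) give

$$
\frac{\dot L}{L}=1-D . \tag{11}
$$

Restoring $u_h$, the binding force is $u_h^{-a}$ times a function of $L/u_h$. Since $\mathcal F=-T\,\partial K/\partial T|_L$ and $T\propto u_h^{-z}$, we obtain

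$$
-L\frac{\partial K}{\partial L}=aK+z\mathcal F . \tag{12}
$$

By (11), the left side equals $aK/(1-D)$. Hence

$$
\mathcal F=\frac az\,\frac{D}{1-D}\,K,\qquad K=T_Fu_h^{-a}e^{-a\tau}, \tag{13}
$$

and $D$ agrees with (2). Equations (8) and (13) give the exact force in parametric form. Equation (12) also explains the meaning of $D$. The binding force falls off with distance through a scaling term, present already at $T=0$, and an entropic term. The fraction due to the latter is $D$.

We will use the following fact twice. Its proof, like the sign change arguments below, uses standard comparison methods [15].

**Lemma.** Let $\varphi>0$, and let $m=\dot\varphi/\varphi$ and its derivatives be bounded. Suppose that $\dot m<0$ and $m(-\infty)>0$, and put $Q=k*\varphi$. Then $d^2\ln Q/d\tau^2<0$ on any open interval where $\dot Q/Q\ge-a$.

*Proof.* Let $\Pi_\tau(s)$ be the distribution function of the density $k(\tau-s)\varphi(s)/Q$. It equals 1 for $s\ge\tau$. For $s<\tau$, the bound $d\ln k/dr<-a$ gives $\partial_\tau\ln\Pi_\tau<-a-\dot Q/Q\le0$. So $\Pi_\tau(s)$ is nonincreasing in $\tau$ for every $s$. Now $\dot Q/Q$ is the mean of $m$, and integration by parts gives

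$$
\frac{\dot Q}Q=m(+\infty)+\int_{-\infty}^{\infty}|\dot m(s)|\,\Pi_\tau(s)\,ds .
$$

Fatou's lemma, applied to the difference quotient, shows that the derivative of this expression is at most $\int_{-\infty}^\tau|\dot m|\,\partial_\tau\Pi_\tau\,ds<0$. ∎

For $\varphi=h$ we have $m=1-q>-a$ everywhere, so $\dot D>0$ for all $\tau$. Since $h$ vanishes at both ends of the real line, so does $L$. Therefore $L$ has exactly one maximum $L_{\max}$. It is nondegenerate and lies at the point $\tau_m$ where $D=1$.

The branch $\tau<\tau_m$, on which $0<D<1$, is the locally stable one [16], and we restrict to it. It includes all separations at which the connected string is thermodynamically preferred.

### B. Growth with distance and temperature

Differentiating $LD=k*(hq)$ gives

$$
\dot D=\langle P\rangle-V,\qquad V=\langle q^2\rangle-D^2>0 . \tag{14}
$$

By (6), $P\le\frac14(\nu+2\mu)(\gamma+\mu)\le a^2$. Hence

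$$
\dot D<a^2 . \tag{15}
$$

For a lower bound on $\dot D$ we must control $V$. The probability density of $q$ is $\rho=k(\tau-s)h/(LP)$ on $(0,q(\tau))$. We claim that $q^{1-c}\rho$ is increasing for $c=3/(2\gamma)$.

The factor $k(\tau-s)e^{-as}$ increases with $s$. The remaining factor, $e^{as}hq^{1-c}/P$, has logarithmic derivative

$$
(a+1-q-AB')-B\Big(A'-\frac Aq+c\,\frac Aq\Big). \tag{16}
$$

From (10) we have $-AB'\ge A\ge q$ and $0<B\le\gamma$, together with

$$
A'-\frac Aq=\frac{\nu\mu w}{(\nu+\mu w)(\nu+2\mu w)}\le\frac15,\qquad \frac Aq\le1+\frac\mu2 .
$$

So (16) is at least

$$
a+1-\frac\gamma5-\frac32\Big(1+\frac\mu2\Big)=\frac{3\nu}5-\frac{11}{10}+\frac\mu{20}>0,
$$

which proves the claim.

Now compare $\rho$ with the density $\rho_0\propto q^{c-1}$ on $(0,q_0)$, where $q_0=(c+1)D/c$ is chosen so that the means agree. The claim implies $q_0\ge q(\tau)$. It also implies that $\rho-\rho_0$ is nonnegative on an interval $(q_1,q(\tau))$ and nonpositive outside it. Hence

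$$
\int(q-q_1)\big(q-q(\tau)\big)(\rho-\rho_0)\,dq\le0 .
$$

The variance of $\rho$ is therefore at most that of $\rho_0$:

$$
V\le\frac{D^2}{c(c+2)}<\frac{\gamma^2D^2}{3\gamma+2}. \tag{17}
$$

Next, $B\ge\gamma-(2-2/\nu)q$, and $2-2/\nu\le2\gamma/(\gamma+2)$ by (6). Since $A\ge q$, it follows that $P\ge\gamma q-2\gamma q^2/(\gamma+2)$. Inserting this and (17) into (14), we find

$$
\dot D\ge\gamma D-\frac{2\gamma}{\gamma+2}D^2-\frac{3\gamma+2}{\gamma+2}V>\gamma D(1-D). \tag{18}
$$

Equations (11), (13) and (18) now give our first result. **For all admissible exponents and all $L<L_{\max}$, the force is positive and**

$$
\eta\equiv\frac{\partial\ln\mathcal F}{\partial\ln L}=\frac1{1-D}\left[\frac{\dot D}{D(1-D)}-a\right]>\frac{2-\theta/2}{1-D},\qquad 
\frac{\partial\ln\mathcal F}{\partial\ln T}=\frac{a+\eta}z>\frac\gamma z>1 . \tag{19}
$$

Here we used $\gamma-a=2-\theta/2$. In particular, the entropy is an increasing, strictly convex function of $L$.

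The exponents $2-\theta/2$ and $\gamma/z$ are optimal. As $s\to-\infty$ we have $h\simeq e^s$ and $w\simeq\gamma e^{\gamma s}/2a$. Put $I_0=\mathrm B\big(\frac{a+1}{2a},\frac12\big)$ and $I_1=\mathrm B\big(\frac{a+1+\gamma}{2a},\frac12\big)$. Then, as $L\to0$,

$$
D\simeq D_0\equiv\frac{\nu\gamma I_1}{2aI_0}\Big(\frac{aL}{I_0u_h}\Big)^\gamma,\qquad 
\mathcal F\simeq \frac{T_F}{u_h^{a}}\,\frac{\nu\gamma I_1}{2zI_0}\Big(\frac{aL}{I_0u_h}\Big)^{2-\theta/2}. \tag{20}
$$

For SYM, with $T_F=\sqrt\lambda/2\pi$, this is $\mathcal F\simeq36\pi^3\sqrt\lambda\,T^4L^2/(5I_0^2)$. In the same convention for $\lambda$, it is $3/5$ of the estimate in [5], which neglects the thermal shift of the turning point. Holding $L$ fixed thus matters already at leading order.

By (11) and (18), $D/L^\gamma$ increases with $L$. Comparing with its values at the two ends of the branch gives

$$
D_0<D<\xi^\gamma,\qquad \frac az\,\frac{D_0}{1-D_0}<\frac{\mathcal F}K<\frac az\,\frac{\xi^\gamma}{1-\xi^\gamma}. \tag{21}
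$$

Near the maximum, $1-D\simeq[2\dot D(\tau_m)(1-\xi)]^{1/2}$. The force therefore diverges as $(1-\xi)^{-1/2}$ for all admissible exponents.

### C. Dependence on $z$ and $\theta$ at fixed $L/L_{\max}$

Let $\delta$ denote a derivative along either of the directions

$$
\begin{aligned}
\text{(i)}\quad&\delta z=1,\ \delta\theta=0: &&(\delta\nu,\delta\mu,\delta a,\delta\gamma)=(0,1,1,1),\\
\text{(ii)}\quad&\delta z=0,\ \delta\theta=-2: &&(\delta\nu,\delta\mu,\delta a,\delta\gamma)=(1,1,2,3).
\end{aligned}
$$

Regard $g=\delta\ln L|_\tau$ as a function of $D$. Holding $\xi$ fixed requires $g(D)+(1-D)\,\delta\tau=g(1)$, because $\dot L(\tau_m)=0$. Also $\delta D|_\tau=-\dot g$ by (11). Therefore

$$
\delta D\big|_\xi=\frac{\dot D}{1-D}\Big[g(1)-g(D)-(1-D)\frac{dg}{dD}\Big]. \tag{22}
$$

This is negative whenever $g$ is strictly concave. We establish concavity in three steps.

**Step 1: $g$ is an average.** The kernel depends only on $ar$, so $\delta k=(\delta a/a)\,r\,dk/dr$. Let $n(r)=1/(e^{ar}+1)$. The integral representation of the digamma function $\psi$ gives

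$$
-\frac{d\ln\hat k}{d\beta}=\frac1{2a}\Big[\psi\Big(1+\frac\beta{2a}\Big)-\psi\Big(\frac12+\frac\beta{2a}\Big)\Big]=\int_0^\infty e^{-\beta r}n(r)\,dr .
$$

Thus $rk=k*n$. Integrating by parts, $\delta k*h=(\delta a/a)\,k*(n*\dot h-h)$. A second integration by parts gives

$$
\frac{n*\dot h}{h}=\frac12-J,\qquad J(s)=\int_0^\infty\Big|\frac{dn}{dr}\Big|\,\frac{h(s-r)}{h(s)}\,dr .
$$

Consequently

$$
g=\langle G\rangle-\frac{\delta a}{2a},\qquad G=\delta\ln h\big|_s-\frac{\delta a}aJ . \tag{23}
$$

The function $G$ stays bounded as $s\to-\infty$.

We also need the bound $J\le1/2$ for $s\le\tau_m$, that is, $n*\dot h\ge0$. This is clear if $q(s)\le1$. Otherwise $\dot h(s-r)$ changes sign once, from negative to positive, at some $r=r_0$. The ratio $n/k=\frac12\sqrt{\tanh(ar/2)}$ increases with $r$, so

$$
n*\dot h\ \ge\ \frac{n(r_0)}{k(r_0)}\;k*\dot h\ =\ \frac{n(r_0)}{k(r_0)}\,\dot L(s)\ \ge\ 0 .
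$$

**Step 2: $G$ is strictly concave in $q$ for $s\le\tau_m$.** Let $\delta P$ be taken at fixed $q$, and let $v=\delta q|_s$. Then $\dot v=P'v+\delta P$, while (9) gives $(\delta\ln h)'=-v/P$. Hence

$$
(\delta\ln h)''=-\frac{\delta P}{P^2} . \tag{24}
$$

To treat $J$, let a subscript $r$ denote evaluation at $s-r$, and put $\Delta=q-q_r$. From (9),

$$
P^2\Big(\frac{h_r}h\Big)''=\frac{h_r}h\,\big[\Delta^2+P-P_r-\Delta P'\big]. \tag{25}
$$

The function $P+\nu\gamma w$ is concave in $q$. Indeed, $w''=-2\mu/Y^3$, and (10) gives

$$
(P+\nu\gamma w)''=\nu(\gamma-B)w''+2A'B'-(\nu-2)Aw''.
$$

The first term is nonpositive. The second is at most $-2-2(\nu-2)/Y$, and the third is at most $(\nu-2)/Y$. Concavity then yields

$$
P-P_r-\Delta P'\ge-\nu\gamma\Big(w-w_r-\frac\Delta Y\Big)=-\frac{\nu\gamma\mu(w-w_r)^2}Y\ge-\frac{\nu\gamma\mu w^2}Y .
$$

Together with (25) and $J\le1/2$, this gives $P^2J''\ge-\nu\gamma\mu w^2/(2Y)$. By (23) and (24), $G''<0$ provided that

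$$
\frac Y{w^2}\,\delta P>\frac{\delta a}{2a}\,\nu\gamma\mu . \tag{26}
$$

We check (26) using (10) and $\delta w=-(w\,\delta\nu+w^2\delta\mu)/Y$ at fixed $q$.

In direction (i), $\delta A=\nu w^2/Y$ and $\delta B\ge1$. Since $\gamma-B<2Y$ and $Y^2/w>\nu Y$,

$$
\frac Y{w^2}\,\delta P\ge\nu B+\frac{Y^2}w>\nu B+\frac\nu2(\gamma-B)>\frac{\nu\gamma}2 .
$$

This proves (26), because $\mu<a$.

In direction (ii), $\delta A=(\nu-2\mu)w^2/Y$ and $\delta B>2$. Since $Y^2\ge8\mu\nu w$,

$$
\frac Y{w^2}\,\delta P>(\nu-2\mu)B+\frac{2Y^2}w\ge2\mu(8\nu-\gamma).
$$

The right side of (26) is now at most $2\mu\nu$, because $\gamma\le2a$. So (26) holds whenever $\gamma\le7\nu$, which is the condition $z\le18-2\theta$.

**Step 3: averaging preserves concavity.** Put $E=a+1-D$. On the stable branch $E>a$, so $\dot D<E^2$ by (15).

We apply the Lemma to $\varphi=h\,(a+1-q)=\dot h+ah$. In this case

$$
m=1-q-w(\gamma+\mu w)\,\frac{\nu+2\mu w}{\nu+\mu+\mu w},
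$$

which strictly decreases with $w$. Moreover $Q=LE$, so $\dot Q/Q=E-a-\dot D/E>-a$. The Lemma gives $d^2\ln(LE)/d\tau^2<0$.

Now consider the functions $\chi_j=e^{-(2j+1)a\tau}/L$ for $j=0,1,2,\dots$. They satisfy

$$
-\frac{d\chi_j}{dD}=\left[\frac{E\,e^{-a\tau}}{L\dot D}\right]\left[\Big(1+\frac{2ja}E\Big)e^{-2ja\tau}\right].
$$

The logarithmic $\tau$ derivative of the first bracket is

$$
-\frac{\dot D}E-E-\frac{\ddot D}{\dot D}=\frac E{\dot D}\,\frac{d^2\ln(LE)}{d\tau^2}<0 .
$$

That of the second bracket is $2ja\,\big[\dot D/(E(E+2ja))-1\big]\le0$. Hence every $\chi_j$ is a strictly convex function of $D$.

Let $q_m=q(\tau_m)$. For $0<\sigma<q_m$ define $H_\sigma(D)=\langle(\sigma-q)_+\rangle$. As long as $q(\tau)\le\sigma$, it equals $\sigma-D$. For $q(\tau)>\sigma$, the expansion

$$
k(r)=2\sum_{j\ge0}\binom{2j}j4^{-j}e^{-(2j+1)ar}
$$

writes $H_\sigma$ as a sum of the $\chi_j$ with positive constant coefficients. It is therefore strictly convex there. Since $H_\sigma$ is continuous and $H_\sigma\ge\sigma-D$ everywhere, it is convex on the whole branch.

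Finally, we average Taylor's formula for $G$ about $q_m$:

$$
\langle G\rangle=G(q_m)+G'(q_m)(D-q_m)+\int_0^{q_m}G''(\sigma)\,H_\sigma(D)\,d\sigma .
$$

By Step 2, this is strictly concave in $D$, and so is $g$.

Equation (22) now gives our second result. **For every $0<\xi<1$,**

$$
\frac{\partial D}{\partial z}\Big|_{\xi,\theta}<0\quad\text{in all of (4)},\qquad\quad 
\frac{\partial D}{\partial\theta}\Big|_{\xi,z}>0\quad\text{if also } z\le18-2\theta . \tag{27}
$$

The second condition holds in particular for all $z\le14$. For $\theta\le1$, the factor $a/z=1+(1-\theta)/z$ does not increase with $z$. In that range (13) shows that $\mathcal F/K$ also strictly decreases with $z$.

**An upper bound on $z$ is necessary.** Fix $\theta$, let $z\to\infty$, and suppose that $y=e^{\gamma\tau}=O(z^{-1/2})$. Uniformly for $s\le\tau$, we then have $h=e^s(1+o(1))$ and $w=\frac12e^{\gamma s}(1+o(1))$. The ratios $\hat k(1+\gamma)/\hat k(1)$ and $\hat k(1+2\gamma)/\hat k(1)$ tend to $2/\pi$ and $1/2$. Hence

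$$
D=\Big(\frac{\nu y}\pi+\frac{zy^2}8\Big)(1+o(1)),
$$

and the maximum of $L$ lies at $y_m\simeq\sqrt{8/z}$. Integrating (11) gives

$$
\gamma\ln\xi=\ln\frac y{y_m}+\int_y^{y_m}D(\tilde y)\,\frac{d\tilde y}{\tilde y}.
$$

Choose $\xi=z^{-1/z}$, so that the left side is $-\ln z+o(1)$. Then $y/y_m\to0$ and the integral tends to $1/2$. It follows that $y\simeq\sqrt{8/e}\,z^{-3/2}$ and

$$
D\simeq\frac{3-\theta/2}\pi\,\sqrt{\frac8e}\;z^{-3/2}. \tag{28}
$$

This decreases with $\theta$. For any two values of $\theta$, the ordering in (27) is therefore reversed at this $\xi$ once $z$ is large enough.

### D. Dependence on $z$ and $\theta$ at fixed $L$ and $T$

We now turn to the dimensionful force, in an arbitrary normalization. By scaling,

$$
L_{\max}=\Lambda\,T^{-1/z},\qquad \mathcal F=T^{a/z}\,\Phi(\xi),
$$

where $\Lambda$ and $\Phi$ depend smoothly on $z$ and $\theta$ but not on $T$. Differentiating at fixed $L$ and $T$ gives

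$$
\frac{\partial\ln\mathcal F}{\partial z}=-\frac{a+\eta-z}{z^2}\,\ln\frac T{T_z(\xi)},\qquad 
\frac{\partial\ln\mathcal F}{\partial\theta}=-\frac1z\,\ln\frac T{T_\theta(\xi)} . \tag{29}
$$

Here

$$
\ln T_z=\frac{z^2\,(\partial_z\ln\Phi-\eta\,\partial_z\ln\Lambda)}{a+\eta-z},\qquad 
\ln T_\theta=z\,(\partial_\theta\ln\Phi-\eta\,\partial_\theta\ln\Lambda),
$$

with the derivatives of $\Phi$ taken at fixed $\xi$. The bound (19) guarantees that $a+\eta-z>3-3\theta/2>0$.

This gives our third result. **At each $\xi$, the response of $\mathcal F$ to either exponent changes sign at exactly one temperature. It is positive below that temperature and negative above it.** In particular, the force decreases with $z$ and increases with $\theta$ if and only if $T_z(\xi)<T<T_\theta(\xi)$.

For $z$, the low and high temperature statements hold uniformly in the separation. To see this, we examine the two ends of the branch.

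- Near $\xi=0$, the functions $he^{-s}$ and $w$ are analytic in $e^{\gamma s}$. So $\Phi$ is $\xi^{2-\theta/2}$ times a positive function analytic in $\xi^\gamma$ and smooth in the exponents. The leading power does not depend on $z$, and $\ln T_z$ has a finite limit.
- Near $\xi=1$, the maximum of $L$ is nondegenerate. So $\Phi$ is $(1-\xi)^{-1/2}$ times a positive smooth function of $\sqrt{1-\xi}$ and the exponents. Then $\eta\to\infty$ while $\partial_z\ln\Phi$ stays bounded, and $\ln T_z\to-z^2\partial_z\ln\Lambda$.

Thus $T_z(\xi)$ lies between two positive constants. Below the smaller one, increasing $z$ strengthens the force at every separation. Above the larger one, it weakens the force at every separation.

The same expansion at $\xi=0$ gives $T_\theta\propto\xi^{-z/2}$. At any given temperature, increasing $\theta$ therefore strengthens the force at sufficiently short distance.

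As an example, take the normalization (3) with $T_F$ fixed, at $z=1$ and $\theta=0$. Differentiating (20) and using $\psi(x+1)=\psi(x)+1/x$, we obtain

$$
\lim_{L\to0}\frac{\partial\ln\mathcal F}{\partial z}=-3\ln(\pi T)-\frac{19}{20},\qquad T_z(0)=\frac{e^{-19/60}}\pi . \tag{30}
$$

The values of the crossover temperatures depend on the normalization. Multiplying the metric by a constant $C(z,\theta)$ multiplies $\mathcal F$ by $C$ without changing $L$ or $T$, and can reverse either sign at any one given point. The existence, uniqueness and direction of the crossovers hold in every normalization.

## IV. Conclusion and discussion

We have determined how the entropic force depends on the Lifshitz and hyperscaling violation exponents along the whole stable branch of the connected string. For the ratio $D$ at fixed $L/L_{\max}$, the trends suggested in [11] are exact. The trend in $z$ holds for all admissible exponents. The trend in $\theta$ holds for $z\le18-2\theta$ and cannot be extended to all $z$.

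For the dimensionful force, neither trend is universal. At a given $L/L_{\max}$, the two exponents act in opposite directions only between the two crossover temperatures. Hyperscaling violating geometries usually describe the infrared region of a theory [14], so the low temperature side is of particular interest. There both exponents strengthen the force, and the trend in $z$ is the reverse of that reported in [11].

Some questions remain open. We have not located the largest $z$ for which $D$ is monotonic in $\theta$. For the ratio $\mathcal F/K$, we have proved monotonicity only in $z$ and only for $\theta\le1$. Our analysis also concerns a static classical string at zero chemical potential, so it does not test the finite density plots of [12] directly. The representation (8) persists for charged black branes, which makes them a natural next case.
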